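\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
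\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The range of Fujita's question]{Fujita's question on semi-ampleness: all genera and all base curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Dettweiler showed that the direct image $V$ of the relative dualizing sheaf of a fibration over a curve need not be semi-ample. We determine the range in which this happens. A fibred surface with fibre genus $g$, base genus $b$ and $V$ not semi-ample exists if and only if $g\geq 4$ and $b\geq 2$. If the fibres may have any dimension, then every curve of genus at least $2$ is the base of a counterexample, and even of one without singular fibres. Over every hyperelliptic curve of genus at least $2$, in particular over every curve of genus $2$, there is a counterexample which is a surface.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

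Let $f:X\ra B$ be a fibration of a compact K\"ahler manifold onto a smooth projective curve, that is, a surjective holomorphic map with connected fibres. Fujita proved in \cite{Fu1} that the vector bundle
$$V:=f_*\om_{X|B}$$
is nef. He announced in \cite{Fu2} that $V=A\oplus Q$ with $A$ ample and $Q$ unitary flat, and a complete proof is given in \cite{CD1}. In 1982 he raised the following problem.

\begin{question}[Fujita]
Is $V$ always semi-ample?
\end{question}

The answer is positive if $B$ has genus at most $1$ (Barja \cite{Ba}, see also \cite{CD1}). Catanese and Dettweiler proved that it is negative in general. The main theorem of \cite{CD1} provides surfaces with fibres of genus $g=6$, over curves of genus $b\geq3$, for which $Q$ has infinite monodromy. In \cite{CD2} they gave a series of examples with $(g,b)=(n-1,\frac{n-1}{2})$, where $n\geq5$ is prime to $6$, the smallest case being $(4,2)$. Lu \cite{Lu} studied the rank of $Q$ for these cyclic coverings and for those of other degrees. All these examples come from the Gauss hypergeometric equation, and their bases are special curves: coverings of the line with prescribed ramification over three points.

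It is then natural to ask which genera occur, and which curves occur as a base. Our first theorem answers the former question for surfaces.

\begin{theo}\label{genera}
There exists a smooth projective surface $X$ with a fibration $f:X\ra B$, with fibres of genus $g$ and base of genus $b$, such that $V$ is not semi-ample, if and only if
$$g\geq4\quad\text{and}\quad b\geq2.$$
Every such surface is of general type.
\end{theo}

Our second theorem answers the latter question in the generality in which Fujita posed his problem. It shows that Barja's result does not extend to any further curve.

\begin{theo}\label{bases}
For a smooth projective curve $B$ the following are equivalent:
\begin{enumerate}
\item $B$ has genus at least $2$;
\item there is a fibration of a compact K\"ahler manifold onto $B$ such that $V$ is not semi-ample;
\item there are a projective manifold $X$ of general type and a smooth fibration $f:X\ra B$ such that $V$ is not semi-ample.
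\end{enumerate}
\end{theo}

The dimension of the manifolds which we construct for (3) grows linearly with the genus of $B$. For hyperelliptic curves we can stay in dimension two, at the price of allowing singular fibres.

\begin{theo}\label{hyperelliptic}
Every hyperelliptic curve $B$ of genus $\geq2$, in particular every curve of genus $2$, is the base of a fibred surface of general type such that $V$ is not semi-ample.
\end{theo}

We do not know whether surfaces suffice over a general curve of genus $\geq3$, nor whether a surface without singular fibres can be a counterexample (see Remark \ref{open}).

Theorems \ref{genera} and \ref{hyperelliptic} are proved in Sections 2 and 3. They use hypergeometric integrals, following \cite{DM}, \cite{CD1} and \cite{CD2}. The work consists in finding families whose flat summand is unramified on the required base.

For Theorem \ref{bases}, proved in Sections 4 and 5, we take as flat summand a twist of a Verlinde bundle for $SL_2$, with the marked point moving along the curve. Koberda and Santharoubane \cite{KS} discovered that surface groups have infinite image in quantum representations; we include a short proof for the case we need. The idea of writing non-abelian theta functions as square integrable forms on a power of the curve is due to Gaw\c{e}dzki \cite{Ga}. It is related to Bertram's description by extensions \cite{Ber} and to the vanishing conditions of Feigin and Stoyanovsky \cite{FS}. In genus $0$ it was made rigorous by Ramadas \cite{Ra}, Looijenga \cite{Lo} and Belkale \cite{Be}. For Fujita's question we need no comparison of connections or metrics, but only a splitting of holomorphic vector bundles. We obtain it by summing over the maximal line subbundles of a rank two bundle.

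\section{Preliminaries on flat summands}

We write $B^*\subset B$ for a Zariski open set over which $f$ is smooth. If $X$ is a surface, we write $\HH$ for the local system $R^1f_*\CC$ on $B^*$. Quotients, pull-backs and direct sums of semi-ample bundles are semi-ample. We shall use the following results, for which we refer to \cite{CD1}; for (c) see also \cite[\S2]{GST}.

\begin{theo}\label{known}
\begin{enumerate}
\item[(a)] A unitary flat bundle on $B$ is semi-ample if and only if its monodromy is finite.
\item[(b)] $V=A\oplus Q$ with $A$ ample and $Q$ unitary flat. Flat summands of rank one have finite monodromy (Deligne). If $B$ has genus $\leq1$, then $V$ is semi-ample.
\item[(c)] If $X$ is a surface, then $Q|_{B^*}$ is the flat bundle of a local subsystem of $\HH$ of Hodge type $(1,0)$.
\end{enumerate}
\end{theo}

\subsection{The case of surfaces}

\begin{defin}
Let $X$ be a surface. A local subsystem $\UU\subset\HH$ is \emph{admissible} if it is of type $(1,0)$, its local monodromies at the points of $B\setminus B^*$ are trivial, and its monodromy group is infinite.
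\end{defin}

\begin{lemma}\label{criterion}
If $\HH$ contains an admissible subsystem $\UU$, then $V$ is not semi-ample.
\end{lemma}

\begin{proof}
The flat Hermitian form $i\int\alpha\wedge\bar\beta$ is positive definite on $V|_{B^*}$. Hence $\UU$ is unitary, and it extends to a unitary local system on $B$, which we again denote by $\UU$.

A holomorphic $2$-form extends across a divisor if and only if it is locally square integrable. So a section of $V$ on a punctured disc extends if and only if its norm is locally square integrable. Flat sections of $\UU$ have constant norm, whence $\UU\otimes\hol_B\subset V$. The orthogonal projection $\HH\ra\UU$ is flat and does not increase norms on $V|_{B^*}$. It therefore extends to a holomorphic retraction $V\ra\UU\otimes\hol_B$, and we conclude by Theorem \ref{known}(a).
\end{proof}

\begin{prop}\label{lower}
If $X$ is a surface and $V$ is not semi-ample, then $g\geq4$.
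\end{prop}

\begin{proof}
By Theorem \ref{known} there is an irreducible $\UU\subset\HH$ of type $(1,0)$ and of rank $r\geq2$ with infinite monodromy. The sum of the subsystems $\UU^\sigma$, for $\sigma\in\mathrm{Aut}(\CC)$, is defined over $\QQ$, so its monodromy preserves a lattice. If all the $\UU^\sigma$ were unitary, this monodromy would be finite. Hence some $\UU^\sigma$ is not unitary.

The subsystems $\UU$ and $\overline{\UU}\cong\UU^\vee$ have different Hodge types, so their sum is direct. It is unitary of rank $2r$. Its conjugate under $\sigma$ is isomorphic to $\UU^\sigma\oplus(\UU^\sigma)^\vee$, which has no unitary constituent. These two subsystems of $\HH$ meet in zero, so $2g\geq4r\geq8$.
\end{proof}

\subsection{Descent along an \'etale covering}

\begin{lemma}\label{descent}
Let $u:C\ra B$ be a finite \'etale Galois covering of curves, and let $f:X\ra C$ be a fibration with $X$ projective.
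\begin{enumerate}
\item If $X$ is a surface and $\HH$ has an admissible subsystem, then the same holds for some fibred surface over $B$.
\item Assume that $f$ is smooth, with fibres of general type, and that $V$ has a unitary flat summand $Q$ with infinite projective monodromy. Then there is a smooth projective fibration over $B$, with fibres of general type, whose direct image is not semi-ample.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group $G$ acts freely on the fibre product over $C$ of the $\gamma^*X$, $\gamma\in G$. The quotient $R$ is projective, and its fibre over $p\in B$ is $\prod_{u(q)=p}X_q$.

(1) Take a general complete intersection curve in the generic fibre of $R\ra B$, and let $X'\ra B$ be a smooth projective model of it. By the K\"unneth formula and the Lefschetz theorem, $u_*\HH$ embeds in the local system of $X'\ra B$, compatibly with Hodge types. If $\UU$ is admissible, then so is $u_*\UU$, because $u$ is \'etale.

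(2) The fibration $R\ra B$ is smooth, and the pull-back of its direct image to $C$ is $\bigotimes_\gamma\gamma^*V$. This has the unitary flat summand $\bigotimes_\gamma\gamma^*Q$. A tensor product of invertible matrices is scalar only if each factor is scalar, so this summand has infinite monodromy.
\end{proof}

\section{Cyclic coverings of the line}

Fix $N\geq4$ and positive integers $m_1,\dots,m_N$ with greatest common divisor $1$, and set $n:=\sum m_i$. Let $F$ be a binary form of degree $n$ whose distinct zeros $s_1,\dots,s_N\in\PP^1$ have multiplicities $m_1,\dots,m_N$. We usually write $F$ as a polynomial in an affine coordinate $x$. The normalization $D$ of the curve $z^n=F(x)$ is connected, and its genus satisfies
\begin{equation}\label{hurwitz}
2g-2=(N-2)n-\sum_i\gcd(n,m_i).
\end{equation}
For $j$ prime to $n$, let $\HH_j\subset H^1(D,\CC)$ be the subspace on which $z\mapsto\zeta z$ acts by $\zeta^j$. These subspaces are Galois conjugate to each other. Set $\mu(j):=\sum_i\{jm_i/n\}$, where $\{\ \}$ denotes the fractional part. We recall three classical facts.

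\begin{enumerate}
\item[(H1)] The Hodge numbers of $\HH_j$ are $h^{1,0}=N-1-\mu(j)$ and $h^{0,1}=\mu(j)-1$ (\cite[\S2]{DM}). In particular $\HH_1$ is of type $(1,0)$.
\item[(H2)] Let $F=\prod(x-s_i)^{m_i}$. When $s_i$ turns once around a nearby $s_k$, the monodromy on $\HH_1$ is a complex reflection, with nontrivial eigenvalue $\exp(\pm2\pi\sqrt{-1}\,(m_i+m_k)/n)$ (\cite[\S9]{DM}).
\item[(H3)] If $s_1,\dots,s_{N-1}$ are fixed and $s_N$ varies in their complement, the local system $\HH_j$ is irreducible. Indeed it is the middle convolution of a rank one local system with a nontrivial Kummer sheaf (\cite[Chapters 2 and 3]{Ka}).
\end{enumerate}

From now on $F$ has coefficients in the function field $\CC(B)$. The equation $z^n=F(x)$ then defines a fibred surface over $B$, up to birational equivalence.

\begin{defin}
The form $F$ is \emph{good} at $p\in B$ if, after a linear change of variables and multiplication by an $n$-th power, both over the field of meromorphic germs at $p$, we have $F=\prod(x-s_i)^{m_i}$, where
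\begin{itemize}
\item the $s_i$ are holomorphic at $p$;
\item the values $s_i(p)$ are distinct, except possibly for one pair $s_i,s_k$;
\item for this pair, $n$ divides $(m_i+m_k)\ord_p(s_i-s_k)$.
\end{itemize}
\end{defin}

Note that a germ of a unit is always an $n$-th power.

\begin{prop}\label{cyclic}
Assume that
\begin{enumerate}
\item $F$ is good at every point of $B$;
\item in a suitable coordinate over a finite extension of $\CC(B)$, the points $s_1,\dots,s_{N-1}$ are constant and $s_N$ is not;
\item $1<\mu(j)<N-1$ for some $j$ prime to $n$.
\end{enumerate}
Then $\HH_1$ is admissible.
\end{prop}

\begin{proof}
It is of type $(1,0)$ by (H1). By (H2), each local monodromy is a power of a complex reflection, and this power is trivial by the divisibility condition.

Suppose that $\HH_1$ has finite monodromy. Then so does its conjugate $\HH_j$. After a finite base change, our family is a pull-back of the family in (H3) under a nonconstant map, so the local system in (H3) has finite monodromy too. By the theorem of the fixed part its Hodge decomposition is flat. Both Hodge summands are nonzero by (3) and (H1). This contradicts irreducibility.
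\end{proof}

\begin{cor}\label{moving}
Let $s_1,\dots,s_{N-1}\in\PP^1$ be distinct points and let $t:B\ra\PP^1$ be a nonconstant map of degree divisible by $n$. Assume that, for $i<N$, every ramification index $e$ of $t$ over $s_i$ satisfies $n\mid e(m_i+m_N)$. Assume also (3) above. Then there is a fibred surface over $B$, with fibre genus given by \eqref{hurwitz}, such that $\HH_1$ is admissible.
\end{cor}

\begin{proof}
The divisor of poles $T$ of $t$ has degree divisible by $n$. Since $\Pic^0(B)$ is divisible, there is $c\in\CC(B)^*$ with $\mathrm{div}(c)\equiv T$ modulo $n$. Near each point of $B$, the linear form $c(x_1-tx_0)$ is then an $n$-th power times a holomorphic linear form which is nonzero at that point. Let $P$ be a constant binary form with zeros $s_i$ of multiplicities $m_i$, for $i<N$. Then $F=P\cdot(c(x_1-tx_0))^{m_N}$ is good everywhere, and Proposition \ref{cyclic} applies.
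\end{proof}

\section{Counterexamples among surfaces}

A fibred surface with $g,b\geq2$ is of general type, by the subadditivity of Kodaira dimension over a curve \cite{Kaw}. So we need not check this property below.

\subsection{Proof of Theorem \ref{genera}}

The conditions are necessary by Theorem \ref{known}(b) and Proposition \ref{lower}. Admissibility is preserved by finite base change, and a curve of genus $2$ has connected double coverings of every genus $b\geq3$. By Lemma \ref{criterion} it is therefore enough to construct, for each $g\geq4$, a surface with $b=2$ and an admissible subsystem.

\smallskip
{\bf Case 1: $g=4,6,7$.} We apply Corollary \ref{moving} with $N=4$ and $(s_1,s_2,s_3)=(0,1,\infty)$. The map $t:B\ra\PP^1$ is a Galois covering of degree $n$, branched only at these three points, as in the following table.
$$
\begin{array}{c|c|c|c|c|c}
g&n&(m_1,m_2,m_3,m_4)&j&B&\text{indices of }t\\ \hline
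4&5&(1,1,2,1)&2&w^5=t(t-1)&(5,5,5)\\
6&8&(2,2,3,1)&3&w^8=t(t-1)^3&(8,8,2)\\
7&8&(1,1,5,1)&3&\text{quaternion covering}&(4,4,4)
\end{array}
$$
In the last row the group is the quaternion group of order $8$, and the local monodromies are $\mathbf i,\mathbf j,-\mathbf k$. In each row Hurwitz' formula gives $b=2$, formula \eqref{hurwitz} gives the stated $g$, and $\mu(j)=2$. The triples $(m_i+m_4)_{i\leq3}$ are $(2,2,3)$, $(3,3,4)$ and $(2,2,6)$, so the condition on the indices holds. The first row is the smallest case in \cite{CD2}.

\smallskip
{\bf Case 2: $g=5$.} Let $B$ be again the genus $2$ curve $w^8=t(t-1)^3$, and consider
$$z^8=F(x):=t^{-2}x^2(x^2-2x+t).$$
As a form of degree $8$, $F$ has the zeros $0$, $\infty$, $1\pm\sqrt{1-t}$, with multiplicities $2,4,1,1$. Hence $g=5$ and $\mu(3)=2$. (Up to the choice of a generator of the group, these multiplicities occur in Moonen's list \cite{Mo}.) The cross ratio of the zeros is not constant. The form is clearly good where $t\neq0,1,\infty$, and we check the remaining points.
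\begin{itemize}
\item Over $t=0$ the function $t$ has order $8$, so $t^{-2}$ is locally an $8$-th power. One simple zero meets the zero $0$ to order $8$.
\item Over $t=1$ the function $\sqrt{1-t}$ is holomorphic of order $4$. The two simple zeros meet to order $4$, and $8\mid(1+1)\cdot4$.
\item Over $t=\infty$ we have $t=\tau^{-2}$ for a local coordinate $\tau$. Setting $x=\xi/\tau$ gives $F=\xi^2(\xi^2-2\tau\xi+1)$, whose four zeros are distinct at $\tau=0$.
\end{itemize}
So Proposition \ref{cyclic} applies.

\smallskip
{\bf Case 3: $g\geq8$.} Let $D$ be the generic fibre of the family with $g=4$. It is a covering of degree $5$ of the $x$-line, totally ramified over $0,1,\infty,t$. Write
$$2(g-7)=5l+\epsilon,\qquad l\geq0,\quad 0\leq\epsilon\leq4.$$
Then $l+\epsilon$ is even and positive. Choose $h\in\CC(B)[x]$ such that $\sqrt h$ is branched exactly at $\epsilon$ of the four points above and at $l$ further constant points. Since $5$ is odd, adjoining $\sqrt h$ gives a double covering $D'\ra D$ with $5l+\epsilon>0$ branch points. Thus $D'$ is geometrically connected, of genus $7+\frac12(5l+\epsilon)=g$. The pull-back $H^1(D)\ra H^1(D')$ is an injective morphism of variations of Hodge structure. The image of $\HH_1$ is therefore admissible.
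\qed

\subsection{Proof of Theorem \ref{hyperelliptic}}

Let $B\ra\PP^1$ be a double covering branched at $s_1,\dots,s_{2b+2}$, where $b\geq2$. Set
$$N=2b+3,\qquad m_1=\dots=m_{2b+2}=1,\qquad m_N=2b,\qquad n=4b+2.$$
Let $C\ra B$ be a connected cyclic \'etale covering of degree $2b+1$, and let $t:C\ra\PP^1$ be the composition. It has degree $n$. All its ramification indices over the $s_i$ are equal to $2$, and $2(m_i+m_N)=n$.

The integer $j=2b-1$ is prime to $n$. Since $j$ is odd and $j<n/2$, the fractional part of $2bj/n=j/2-j/n$ is $1/2-j/n$. Hence
$$\mu(j)=(2b+2)\frac jn+\frac12-\frac jn=\frac{j+1}{2}=b,$$
and $1<b<N-1$. Corollary \ref{moving} gives a surface over $C$ with an admissible subsystem. Lemmas \ref{descent}(1) and \ref{criterion} finish the proof.
\qed

\section{A Verlinde bundle of level 5}

In this section and the next, $C$ is a curve of genus $2e+1$, where $e$ is a positive multiple of $7$, and $K$ is its canonical bundle. Since $7$ divides $\deg K$, we can fix a line bundle $\sF$ with $\sF^7\cong K^2$.

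Let $\sB$ be the stack of rank $2$ bundles on $C$ with trivialized determinant. It is smooth and irreducible of dimension $6e$. Let $\sE$ be the universal bundle, and let $\sD$ be the line bundle on $\sB$ with fibres $\sD(E)=\det R\Gamma(C,E)^{-1}$. We denote by $\sV$ the direct image on $C$ of $\sD^5\otimes S^2\sE$, so that
$$\sV_x=H^0(\sB,\sD^5\otimes S^2\sE_x).$$
The irreducible representations of $\mathfrak{sl}_2$ are labelled by their highest weights. We use the following published results.

\begin{enumerate}
\item[(V1)] $\sV$ is the bundle of vacua of \cite{TUY} for $\mathfrak{sl}_2$ at level $5$, on the family of pointed curves $(C,x)$, with label $2$ at $x$ (\cite{Pa}, \cite{LS}).
\item[(V2)] Its slope is $-\frac27\deg K$ (\cite{Ts}, see \cite[\S3.2]{MOPPZ}). Here $\frac27$ is the value at $a=2$ of the conformal weight $w_a=a(a+2)/28$.
\item[(V3)] The bundles of vacua, with the projectively flat connection of \cite{TUY}, define a modular functor, and the projective monodromy is unitary (\cite[Theorems 1.1 and 1.2]{AU}).
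\end{enumerate}

From the modular functor we need the following properties. Cutting along a simple closed curve decomposes the space of vacua according to the label $a\in\{0,\dots,5\}$ of the curve. The Dehn twist acts on the summand $a$ by $\exp(2\pi\sqrt{-1}\,w_a)$. A sphere with labels $a,a',a''$ has a one dimensional space if $a+a'+a''$ is even and at most $10$ and the triangle inequalities hold, and the zero space otherwise.

\begin{prop}\label{flat}
The bundle $Q:=\sV\otimes\sF$ is unitary flat, and its projective monodromy is infinite.
\end{prop}

\begin{proof}
By (V3), $Q$ has a Hermitian metric with scalar curvature form. By (V2) it has degree $0$, so a conformal change makes the metric flat. The projective monodromy is the action of $\pi_1(C,x)$ on the space of vacua obtained by pushing the marked point.

Choose a pair of pants $\Pi\subset C$ containing $x$, with connected complement, and give its boundary curves $\gamma_1,\gamma_2,\gamma_3$ the labels $1,1,2$. The corresponding summand of the space of vacua is $U\otimes U'$. Here $U$ belongs to the sphere with labels $1,1,2,2$ and has dimension $2$. The space $U'$ belongs to the complement; it is nonzero, as one sees by giving label $0$ to its handles. The group $\pi_1(\Pi,x)$ preserves this summand and acts projectively through $U$.

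This group has generators $\alpha_1,\alpha_2,\alpha_3$ with product $1$, where $\alpha_i$ is a loop around $\gamma_i$. Up to a scalar and an inverse, $\alpha_i$ acts as the Dehn twist along a curve enclosing $\gamma_i$ and $x$. That curve has label $1$ or $3$ when $i=1,2$, and label $0$ or $2$ when $i=3$. Since $w_3-w_1=\frac37$ and $w_2-w_0=\frac27$, the ratios of the eigenvalues of the $\alpha_i$ are
$$\zeta^{\pm3},\quad\zeta^{\pm3},\quad\zeta^{\pm2},\qquad\zeta=\exp(2\pi\sqrt{-1}/7).$$
A finite subgroup of $PGL_2(\CC)$ generated by elements of order $7$ is cyclic. If the image were finite, the $\alpha_i$ would thus be simultaneously diagonal, and we would get $\pm3\pm3\pm2\equiv0$ modulo $7$. This is false for every choice of signs.
\end{proof}

\section{Counterexamples over an arbitrary curve}

The goal of this section is the following statement.

\begin{theo}\label{summand}
There is a smooth projective fibration $f:X\ra C$, with fibres of general type, such that $\sV\otimes\sF$ is a direct summand of $f_*\om_{X|C}$.
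\end{theo}

\subsection{The fibration}

Set
$$M:=5e+1,\qquad P:=\Pic^e(C),\qquad Y:=C\times C^M\times P.$$
We write points of $Y$ as $(x,y_1,\dots,y_M,L)$, we put $y_0:=x$, and we let $\pi:Y\ra C$ be the projection to $x$. We fix a Poincar\'e bundle, also denoted by $L$. For $I\subset\{0,\dots,M\}$ with $|I|\geq2$, let $\De_I$ be the locus where the $y_i$, $i\in I$, coincide.

Let $\Theta\subset\Pic^{2e}(C)$ be the theta divisor. Let $\Theta_2\subset P$ be its inverse image under $L\mapsto L^2$, and let $\theta$ be the canonical section of $\hol(\Theta_2)$. Define line bundles on $Y$ by
$$\sN:=\sD(L\oplus L^{-1})^5\otimes L_x^{-2}\otimes\hol(\Theta_2)\otimes\bigotimes_{i=1}^M(K\otimes L^2)_{y_i}(\De_{0i}),$$
$$\sL:=\sN\otimes\om_{Y|C}^{-1}\otimes\pi^*\sF.$$
Set $Z:=y_1+\dots+y_M-x$, a divisor of degree $5e$ on $C$, and
$$\phi:Y\ra\Pic^{2e}(C),\qquad\phi(x,y,L):=L^7(-Z).$$

\begin{lemma}\label{class}
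In $\Pic(Y)\otimes\QQ$ we have $\sL=\De+\frac27\phi^*\Theta$, where
$$\De:=\frac27\sum_{1\leq i<k\leq M}\De_{ik}+\frac57\sum_{i=1}^M\De_{0i}.$$
\end{lemma}

\begin{proof}
For divisor classes $T,T'$ on $C\times Y$, let $\langle T,T'\rangle$ be the push-forward of $T\cdot T'$ to $Y$. Grothendieck--Riemann--Roch gives $\det R\Gamma(T)=\frac12\langle T,T-K\rangle$. Therefore
$$\sD(L\oplus L^{-1})=-\langle L,L\rangle,\qquad\Theta_2=-2\langle L,L\rangle+\langle L,K\rangle,$$
$$\tfrac27\phi^*\Theta=-7\langle L,L\rangle+2\langle L,Z\rangle+\langle L,K\rangle-\tfrac17\langle Z,Z+K\rangle.$$
Since $\om_{Y|C}=\sum K_{y_i}$ and $\langle L,Z\rangle=\sum L_{y_i}-L_x$, we obtain
$$\sL=\tfrac27\phi^*\Theta+\tfrac17\langle Z,Z+K\rangle+\sum\De_{0i}+\tfrac27K_x.$$
Finally $\langle y_i,y_k\rangle=\De_{ik}$ for $i\neq k$, and $\langle y_i,y_i\rangle=-K_{y_i}$. Hence
$$\langle Z,Z+K\rangle=2\sum_{1\leq i<k}\De_{ik}-2\sum\De_{0i}-2K_x,$$
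and the formula follows.
\end{proof}

The multiplicity $a_I$ of $\De$ along $\De_I$ is as follows, where $m:=|I\setminus\{0\}|$:
$$a_I=\frac{m(m-1)}7\quad\text{if }0\notin I,\qquad a_I=\frac{m(m+4)}7\quad\text{if }0\in I.$$
Let $W\subset\pi_*\sN$ be the subsheaf of sections $\psi$ whose orders of vanishing along the $\De_I$ satisfy
\begin{equation}\label{integrable}
\ord_I\psi+|I|-1>a_I\qquad\text{for all }I.
\end{equation}

\begin{prop}\label{cover}
There is a smooth projective fibration $f:X\ra C$, with fibres of general type, such that $W\otimes\sF$ is a direct summand of $f_*\om_{X|C}$.
\end{prop}

\begin{proof}
By Lemma \ref{class}, for a large and divisible integer $\ell$ we have $\sL^\ell\cong\hol(\ell\De+H)$. Here $H=\phi^*H_0$, with $H_0$ a smooth member of $|\frac{2\ell}7\Theta|$.

Let $\beta:\tilde Y\ra Y$ be the product of $P$ with the Fulton--MacPherson blow-up of $C^{M+1}$ (\cite{FM}). Its boundary is a normal crossing divisor $\sum E_I$. The divisor $E_I$ defines the valuation $\ord_I$, and
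$$\om_{\tilde Y}=\beta^*\om_Y\Big(\sum(|I|-2)E_I\Big).$$
The map $(x,y,L)\mapsto(x,y,\phi(x,y,L))$ is finite \'etale, so $\sum E_I+\beta^*H$ also has normal crossings. Moreover $\tilde Y$, together with this divisor, is locally analytically a product over $C$. To see this, use $\phi$ in place of $L$, and translate by $-x$ the local coordinates of those $y_i$ which are close to $x$.

Set $\tilde\sL:=\beta^*\sL(-\sum\lfloor a_I\rfloor E_I)$, so that
$$\tilde\sL^\ell\cong\hol\Big(\sum\ell\{a_I\}E_I+\beta^*H\Big).$$
Let $X$ be a functorial resolution of the normalized cyclic covering of degree $\ell$ defined by this isomorphism. The local product structure shows that $f:X\ra C$ is smooth. Its fibres are connected, since the covering is totally ramified along $\beta^*H$. The canonical class of a fibre is the sum of an effective divisor and of the pull-back of the ample class $K_{C^M\times P}+(1-\frac1\ell)H$. So the fibres are of general type.

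The normalized covering has rational singularities, and all multiplicities in the branch divisor are smaller than $\ell$. Therefore $\om_{\tilde Y}\otimes\tilde\sL$ is a direct summand of the direct image of $\om_X$ on $\tilde Y$ (\cite[\S3]{EV}). The direct image of $\om_{\tilde Y|C}\otimes\tilde\sL$ on $C$ consists of the sections of $\pi_*\sN\otimes\sF$ with $\ord_I\psi+|I|-2\geq\lfloor a_I\rfloor$ for all $I$. This is condition \eqref{integrable}.
\end{proof}

The symmetric group on $y_1,\dots,y_M$ acts on $\pi_*\sN$ and preserves $W$. The invariant part $W^{\rm sym}$ is a direct summand of $W$. It remains to show that $\sV$ is a direct summand of $W^{\rm sym}$.

\subsection{Extensions of line bundles}

Let $\sS$ be the stack of extensions
$$0\ra L^{-1}\ra E\ra L\ra0,\qquad\deg L=e,$$
and let $q:\sS\ra\sB$ be the forgetful map. Let $\sS'\ra C\times\sS$ be the bundle of affine lines which parametrizes the splittings $s:L_x\ra E_x$. A splitting determines the subsheaf $E'\subset E$ of sections whose value at $x$ lies in $s(L_x)$, and $E'$ is an extension of $L$ by $L^{-1}(-x)$. Thus $\sS'$ is the quotient, by $\mathrm{Aut}(L)=\CC^*$, of the vector bundle over $C\times P$ with fibres
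$$H^1(C,L^{-2}(-x))=H^0(C,K\otimes L^2(x))^\vee.$$

The group $\CC^*$ acts with weight $-2$ on this vector bundle. It acts with weight $-2e$ on $\sD(E)=\sD(L\oplus L^{-1})$, and with weight $-10e-2=-2M$ on $\sD^5\otimes L_x^{-2}(\Theta_2)$. So the sections of the last bundle on $\sS'$ are homogeneous polynomials of degree $M$ on $H^1(L^{-2}(-x))$. By polarization, \emph{they are exactly the symmetric sections of $\sN$}. This holds over every open subset of $C$, and we use the same letter for a polynomial and for the corresponding section.

An element of $S^2E_x$ defines a function of the splitting $s$, namely its image in $S^2(E_x/s(L_x))=L_x^{-2}$. This identifies $S^2E_x$ with the polynomials of degree at most $2$ on the line of splittings. Consequently a local section $\Psi$ of $\sV$ gives a section $\psi$ of $\sD^5\otimes L_x^{-2}$ on $\sS'$, and we obtain a homomorphism
$$\iota:\sV\ra(\pi_*\sN)^{\rm sym},\qquad\iota(\Psi):=\theta\psi.$$

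\begin{lemma}\label{orders}
Let $\psi$ come from a section $\Psi$ of $\sV$, and let $m=|I\setminus\{0\}|$. Then
$$\ord_I\psi\geq\frac{m^2}5-m\quad\text{if }0\notin I,\qquad\ord_I\psi\geq\frac{(m-1)^2}5-\frac12\quad\text{if }0\in I.$$
\end{lemma}

\begin{proof}
Fix $x$, $L$ and a point $p\in C$. Choose a local coordinate $z$ at $p$ and a local trivialization of $L$. Let $\delta_n\in H^1(L^{-2}(-x))$ be the class of the principal part $z^{-n}$ at $p$, where $n\geq1$ if $p\neq x$, and $n\geq0$ if $p=x$. As a linear form on $H^0(K\otimes L^2(x))$, it extracts the coefficient of $z^{n-1}dz$.

Fix $w\in H^1(L^{-2}(-x))$ and a large integer $k$, and consider the polynomial
$$\psi(c):=\psi\Big(w+\sum_{n<k}c_n\delta_n\Big).$$
We say that the monomial $c_{n_1}\cdots c_{n_m}$ has weight $d=\sum n_i$. Up to a nonzero factor, its coefficient is the coefficient of $\prod_{i\leq m}z_i^{n_i-1}dz_i$ in the expansion of $\psi(y_1,\dots,y_M)$ at $y_1=\dots=y_m=p$, evaluated on $w$ in each remaining variable. The local generator of $K(x)$ at $p$ is $dz$ if $p\neq x$, and $dz/z$ if $p=x$. As $w$ is arbitrary, it suffices to prove that every monomial occurring in $\psi(c)$ satisfies
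\begin{equation}\label{weights}
d\geq\frac{m^2}5\quad\text{if }p\neq x,\qquad d\geq\frac{(m-1)^2}5-\frac12\quad\text{if }p=x.
\end{equation}

{\bf Step 1: $p\neq x$.} Let $E$ be the extension given by $w$. Choose a local frame $v_1,v_2$ of $E$ at $p$, with $v_1$ the chosen generator of $L^{-1}$ and $v_2$ lifting that of $L$. Put $c(z)=\sum c_nz^{-n}$. Up to the sign of $c$, the class $w+\sum c_n\delta_n$ gives the bundle $E_c$ which equals $E$ away from $p$ and is generated at $p$ by $v_1$ and $v_2+c(z)v_1$.

We have $E(-kp)\subset E_c\subset E(kp)$, so $E_c$ defines a point of a Grassmannian of subspaces of $E(kp)/E(-kp)$. Its Pl\"ucker coordinates are, up to sign, the minors of the matrix
$$(c_{i+j})_{i\geq0,\ j\geq1},$$
including the empty minor $1$. Let $\|E_c\|$ be the largest of their absolute values.

The closure $G$ of this family in the Grassmannian is projective. It parametrizes bundles with trivial determinant which agree with $E$ away from $p$, and $\sD$ pulls back to the Pl\"ucker bundle $\hol_G(1)$. Hence $\Psi$ induces a section of $\hol_G(5)\otimes L_x^{-2}$, which is bounded in the Fubini--Study metric. On the affine space of the $c_n$, any two algebraic trivializations of a line bundle differ by a constant. We conclude that
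$$|\psi(c)|\leq\mathrm{const}\cdot\|E_c\|^5.$$

Fix a real number $\sigma$ and a general $c$. Replace $c_n$ by $t^{2\sigma-n}c_n$, and let $t\ra+\infty$. All terms of an $r\times r$ minor have the same weight, which is at least $\binom r2+\binom{r+1}2=r^2$. Since $2\sigma r-r^2\leq\sigma^2$, we get $\|E_c\|=O(t^{\sigma^2})$. So every monomial of $\psi(c)$ satisfies $2\sigma m-d\leq5\sigma^2$. The choice $\sigma=m/5$ gives the first inequality in \eqref{weights}.

\smallskip
{\bf Step 2: $p=x$.} Choose $v_2$ so that it also induces the splitting given by $w$. The subsheaf $E'_c\subset E_c$ is then generated at $x$ by $zv_1$ and $v_2+c(z)v_1$. Its Pl\"ucker coordinates are the minors of $(c_{i+j})_{i,j\geq0}$. An $r\times r$ minor now has weight at least $r^2-r$, so under the same substitution $\|E'_c\|=O(t^{(\sigma+1/2)^2})$.

Take the closure of the family of pairs $(E_c,E_c')$ in the product of the two Grassmannians. For every pair $(E,E')$ in this closure we have
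$$\sD(E)^5\otimes(E/E')^2=\sD(E)^3\otimes\sD(E')^2.$$
So the image of $\Psi$ under $S^2E_x\ra(E/E')^2$ is a section of $\hol(3,2)$, and
$$|\psi(c)|\leq\mathrm{const}\cdot\|E_c\|^3\,\|E'_c\|^2.$$
This gives $2\sigma m-d\leq3\sigma^2+2(\sigma+\frac12)^2$. The choice $\sigma=(m-1)/5$ gives the second inequality in \eqref{weights}.
\end{proof}

\begin{cor}\label{inW}
The image of $\iota$ is contained in $W^{\rm sym}$.
\end{cor}

\begin{proof}
If $0\notin I$, condition \eqref{integrable} reads $\ord_I>(m-1)(m-7)/7$. It is automatic for $2\leq m\leq6$. For $m\geq7$ it follows from Lemma \ref{orders}, because $2m^2+5m>35$.

If $0\in I$, the condition reads $\ord_I>m(m-3)/7$. It is automatic for $m=1,2$. For $m\geq3$ it follows from Lemma \ref{orders}, because $4m^2+2m>21$.
\end{proof}

\subsection{The trace over maximal subbundles}

\begin{prop}\label{trace}
The homomorphism $\iota:\sV\ra W^{\rm sym}$ has a left inverse.
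\end{prop}

\begin{proof}
{\bf Step 1.} Let $\psi$ be a section of $W^{\rm sym}$ over an open set $C'\subset C$. For $I=\{0,1,2,3\}$ we have $a_I=3$, so \eqref{integrable} forces $\psi$ to vanish on $y_1=y_2=y_3=x$. Evaluation at $x$ is the class $\delta_0$, which spans the kernel of $H^1(L^{-2}(-x))\ra H^1(L^{-2})$. The polynomial $\psi$ therefore has degree at most $2$ along the fibres of $\sS'\ra C\times\sS$. In other words,
$$\psi\in H^0\big(C'\times\sS,\ q^*(\sD^5\otimes S^2\sE)\otimes\hol(\Theta_2)\big).$$
In this description $\iota(\Psi)=\theta\cdot q^*\Psi$.

\smallskip
{\bf Step 2.} For any integer $e'$, the stack of extensions of $L$ by $L^{-1}$ with $\deg L=e'$ is smooth of dimension
$$-\chi(\hol_C)-\chi(L^{-2})=4e+2e'.$$
In particular $\dim\sS=6e=\dim\sB$. The map $q$ is representable, with relative tangent complex $R\Gamma(C,L^2)$. Hence its relative canonical bundle is
$$\om_q=\det R\Gamma(C,L^2)^{-1}=\hol(\Theta_2),$$
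and its Jacobian determinant is $\theta$. So $q$ is \'etale outside the divisor $\Theta_2$.

Let $\sB^0\subset\sB$ be the open substack of bundles which have no line subbundle of degree $>-e$. Its complement is covered by the stacks above with $e'\leq e-1$, so it has codimension at least $2$. For $E$ in $\sB^0$, every invertible subsheaf of degree $-e$ is a subbundle. Thus over $\sB^0$ the map $q$ is a relative Quot scheme, and it is proper. It is generically finite, of some degree $\nu>0$.

\smallskip
{\bf Step 3.} For a proper generically finite map of manifolds of the same dimension, the sum over the sheets of a holomorphic form of top degree is again holomorphic, since it is locally square integrable. This operation commutes with smooth base change. It therefore defines a trace $q_*\om_q\ra\hol_{\sB^0}$, which sends $\theta$ to $\nu$.

Apply the trace to the section $\psi$ of Step 1. We obtain a section of $\sD^5\otimes S^2\sE$ on $C'\times\sB^0$. Since $\sB$ is smooth, it extends across the complement of codimension $\geq2$, and so it is a section of $\sV$ over $C'$. This defines an $\hol_C$-linear map $\mathrm{tr}:W^{\rm sym}\ra\sV$. By the projection formula, $\mathrm{tr}\circ\iota=\nu\cdot\mathrm{id}$.
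\end{proof}

Theorem \ref{summand} follows from Proposition \ref{cover}, Corollary \ref{inW} and Proposition \ref{trace}.

\subsection{Proof of Theorem \ref{bases}}

Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{known}(b).

Let $B$ have genus $b\geq2$, and choose a connected cyclic \'etale covering $C\ra B$ of degree $14$. Then $C$ has genus $2e+1$ with $e=7(b-1)$. By Theorem \ref{summand} and Proposition \ref{flat}, there is a smooth projective fibration over $C$, with fibres of general type, whose direct image has a unitary flat summand with infinite projective monodromy. Lemma \ref{descent}(2) gives a smooth projective fibration over $B$ whose direct image is not semi-ample. Its base and its fibres are of general type, hence so is its total space by \cite{Kaw}. The fibres have dimension $14(7e+2)$.
\qed

\begin{rem}\label{open}
Two questions on surfaces are not settled by these results.

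(a) Is every curve of genus $b\geq3$ the base of a fibred \emph{surface} with $V$ not semi-ample? The fibre genus could not be bounded independently of $b$. Indeed, by a theorem of Landesman and Litt \cite[Corollary 1.2.7]{LL}, a local system of geometric origin with infinite monodromy on a very general curve of genus $b$ has rank at least $2\sqrt{b+1}$.

(b) Can $V$ fail to be semi-ample for a Kodaira fibration? The surfaces in Section 3 have singular fibres, while the smooth fibrations of Theorem \ref{bases} have fibres of large dimension.
\end{rem}

\end{document}
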